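\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[margin=2.4cm]{geometry}

\renewcommand{\mathcal}{\mathscr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\Ln}{\mathcal{L}^n}
\newcommand{\Per}{\mathrm{Per}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator*{\osc}{osc}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Planelike minimizers for perimeters of Minkowski type]{A short construction of planelike minimizers\\ for nonlocal perimeters of Minkowski type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cesaroni, Dipierro, Novaga and Valdinoci proved that the nonlocal perimeter of Minkowski type, perturbed by a small periodic volume term, has planelike minimizers in every direction. The width of the confining strip depends neither on the direction nor on the interaction radius.

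We give a short and self-contained proof of this theorem, with explicit constants. The minimizer is a level set obtained from a convex cell problem, and the uniform width follows from a truncation and an elementary inequality of Faber--Krahn type. Rational and irrational directions are treated together, and no density estimates are needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is concerned with the $r$-perimeter, which measures the boundary of a set through the volume of its $r$-neighborhood. This functional was proposed in image processing as a way to remove noise while keeping finely oscillating contours~\cite{BKLMP}. Its gradient flow and its limit as $r\searrow0$ are studied in~\cite{CMP} and~\cite{CLL}, respectively.

In a periodic medium, it is natural to look for minimizers whose boundary stays close to a given hyperplane. The question goes back to the works of Morse~\cite{Morse} and Hedlund~\cite{Hedlund} on geodesics. It was addressed by Moser~\cite{Moser} for elliptic integrands, and by Caffarelli and de la Llave~\cite{CdlL} for hypersurfaces. See~\cite{CV} for fractional perimeters.

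For the $r$-perimeter, such planelike minimizers were constructed by Cesaroni, Dipierro, Novaga and Valdinoci~\cite[Theorem~1.21]{CDNV}, in a strip whose width is independent of~$r$. Their argument adapts the minimal minimizer method of~\cite{CdlL} to rational directions. It relies on a relative isoperimetric inequality and on density estimates, which degenerate at small scales. A classification of cubes by density and a cutting procedure are then used to remove the dependence on~$r$. Irrational directions are reached through a compactness theorem for minimizers.

\medskip

Our aim is to prove the same theorem without any of these tools. The starting point is due to Chambolle and Thouroude~\cite{CT}, who obtained planelike minimizers of local interfacial energies as level sets associated with a convex cell problem (see also~\cite{CGN}). Dipierro, Novaga, Valdinoci and Villa~\cite{DNVV} have recently extended this method to perimeters defined by singular interaction kernels, a class which does not contain the $r$-perimeter. In~\cite{DNVV} the level sets are shown to be minimal by means of a calibration, and density estimates are then used to bound the solution of the cell problem.

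Here we bound the solution first, by comparing it with its own truncations. The constants do not degenerate with~$r$ because we measure each superlevel set \emph{after enlarging it by~$r$}. An enlarged set is either empty or of volume at least of order~$r^n$, so scales below~$r$ never enter the estimate. The minimality of the level sets then follows from a pointwise inequality, with no need for a calibration or for the coarea formula. Besides elementary measure theory, the proof uses only the weak-$*$ compactness of bounded sets in~$L^\infty$.

\medskip

We now describe the setting and state the results, indicating along the way the origin of the other ideas that we use.

\subsection{The nonlocal perimeter and the local oscillation}

We adopt the conventions of~\cite{CDNV}. Sets are measurable and are identified with their points of density one, and $\partial E$ is the topological boundary of this representative. Balls are open. Given $r>0$, we write $S\oplus B_r:=\bigcup_{x\in S}B_r(x)$ and $\Omega\ominus B_r:=\Omega\setminus(\partial\Omega\oplus B_r)$. For a bounded domain~$\Omega$ and $g\in L^\infty(\R^n)$, we set
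\[
\Per_r(E,\Omega):=\frac1{2r}\,\Ln\big((\partial E\oplus B_r)\cap\Omega\big),
\qquad
\mathcal F_{r,g}(E,\Omega):=\Per_r(E,\Omega)+\int_{E\cap\Omega}g\,dx.
\]

\begin{definition}
A set $E\subseteq\R^n$ is a Class~A minimizer for $\mathcal F_{r,g}$ if $\mathcal F_{r,g}(E,\Omega)\le\mathcal F_{r,g}(F,\Omega)$ whenever $\Omega$ is a ball and $F$ agrees with $E$ outside $\Omega\ominus B_r$.
\end{definition}

Suprema and infima of functions are always essential ones, and $\osc:=\sup-\inf$. For $f\in L^\infty_{\rm loc}(\R^n)$ we define
\[
\overline f(x):=\sup_{B_r(x)}f,\qquad
\underline f(x):=\inf_{B_r(x)}f,\qquad
D_rf(x):=\frac{\overline f(x)-\underline f(x)}{2r}.
\]
The functions $\overline f$ and $-\underline f$ are lower semicontinuous, hence measurable, and $\underline f\le f\le\overline f$ at the Lebesgue points of~$f$. For each~$x$, the map $f\mapsto D_rf(x)$ is a seminorm which vanishes on constants. Since suprema and infima commute with continuous nondecreasing maps, for every $s\in\R$ we have
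\begin{equation}\label{SPLIT}
\overline{(f-s)^+}=(\overline f-s)^+
\qquad\text{and}\qquad
D_rf=D_r\big(\min\{f,s\}\big)+D_r\big((f-s)^+\big).
\end{equation}
Finally, being connected, a ball meets $\partial E$ if and only if it meets both $E$ and its complement. By our choice of representative, this happens if and only if both intersections have positive measure. Hence
\begin{equation}\label{ENERGY}
\mathcal F_{r,g}(E,\Omega)=\int_\Omega\big(D_r\chi_E+g\chi_E\big)\,dx.
\end{equation}

\subsection{Planelike minimizers in periodic media}

We let $Q:=\left(-\frac12,\frac12\right)^n$, and by ``periodic'' we mean $\Z^n$-periodic. Throughout the paper we use the constants
\begin{equation}\label{CONST}
\kappa:=10\sqrt n,\qquad \eta:=\frac1{2\kappa},\qquad H:=4\kappa(n+1),\qquad M:=H+1.
\end{equation}
The following is~\cite[Theorem~1.21]{CDNV}, with explicit values of $\eta$ and~$M$.

\begin{theorem}\label{MAIN}
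Let $r\in(0,1)$, and let $g$ be a periodic function with $\int_Qg\,dx=0$ and $\|g\|_{L^\infty(\R^n)}\le\eta$. Then, for every $\omega\in S^{n-1}$, the functional $\mathcal F_{r,g}$ has a Class~A minimizer $E$ satisfying
\begin{equation}\label{STRIP}
\{\omega\cdot x\le-M\}\subseteq E\subseteq\{\omega\cdot x\le M\}.
\end{equation}
In addition, $E+k=E$ for all $k\in\Z^n$ with $\omega\cdot k=0$. In particular, $E$ is $\omega$-periodic when $\omega$ is rational.
\end{theorem}

\subsection{An inequality of Faber--Krahn type}

The only geometric ingredient in the proof of Theorem~\ref{MAIN} is the next estimate. We obtain it by averaging over translations, following the idea used by Coulhon and Saloff-Coste~\cite{CSC} for isoperimetric inequalities on groups.

\begin{lemma}\label{FK}
Let $r\in(0,1)$, and let $w\ge0$ be bounded and periodic, with $\Ln(\{w>0\}\cap Q)\le\frac12$. Then
\[
\int_Q\overline w\,dx\le\kappa\,A^{1/n}\int_QD_rw\,dx,
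\qquad\text{where }A:=\Ln(\{\overline w>0\}\cap Q).
\]
\end{lemma}

We stress that $A$ is the volume of the enlarged set $\{\overline w>0\}$, and that it is allowed to equal~$1$.

\subsection{The cell problem and its level sets}

Let $r$, $g$ and $\omega$ be as in Theorem~\ref{MAIN}, and set $\ell(x):=\omega\cdot x$, so that $D_r\ell\equiv1$. We minimize
\[
J(v):=\int_Q\big(D_r(v-\ell)+gv\big)\,dx
\quad\text{in the class}\quad
X:=\Big\{v\in L^\infty(\R^n)\text{ periodic, with }\osc_{\R^n}v\le2H+1\Big\}.
\]
Both $X$ and $J$ are invariant under the addition of constants, since $g$ has zero average. The constraint on the oscillation makes existence immediate, and the next result shows that it is never saturated. The proof uses the classical truncation method of De Giorgi and Stampacchia, see~\cite{Stampacchia}.

\begin{proposition}\label{CELL}
The functional $J$ has a minimizer $v$ in $X$ such that $\|v\|_{L^\infty(\R^n)}\le H$.
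\end{proposition}

This function provides the minimizers that we are looking for:

\begin{proposition}\label{LEVEL}
Let $v$ be as in Proposition~\ref{CELL} and $u:=v-\ell$. Then, for all but countably many $t\in\R$, the set $\{u>t\}$ is a Class~A minimizer for $\mathcal F_{r,g}$.
\end{proposition}

When $g=0$, the relation between minimizers of the oscillation energy and minimality of their level sets is studied in~\cite{CDNV2}. The fact that a single cell suffices for a convex energy is standard in homogenization; see e.g.~\cite[Lemma~3.4]{CK} for lattice systems. We include a direct proof of everything that we need.

\subsection{Organization of the paper}

Lemma~\ref{FK} is proved in Section~\ref{S:FK}, and it is applied in Section~\ref{S:CELL} to obtain Proposition~\ref{CELL}. In Section~\ref{S:LEVEL} we establish Proposition~\ref{LEVEL} and deduce Theorem~\ref{MAIN}.

\section{An inequality of Faber--Krahn type -- Proof of Lemma~\ref{FK}}\label{S:FK}

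The idea is to join each point, by a short chain of overlapping balls, to a point at which $\underline w$ vanishes.

\begin{proof}[Proof of Lemma~\ref{FK}]
We may assume that $\{w>0\}$ has a point of density one, say~$p$, since otherwise $\overline w\equiv0$. Then $\overline w>0$ in $B_r(p)$, which contains a cube of side $r/\sqrt n<1$. By periodicity, $A\ge(r/\sqrt n)^n$, that is,
\begin{equation}\label{SCALE}
r\le d:=\sqrt n\,A^{1/n}.
\end{equation}
Let $N$ be the integer such that $d<2rN\le d+2r$. Given $x,h\in\R^n$ with $|h|\le d$, we set $x_j:=x+jh/N$. The balls $B_r(x_j)$ and $B_r(x_{j+1})$ overlap, and so $\underline w(x_j)\le\overline w(x_{j+1})$. Therefore
\[
\overline w(x)-\underline w(x+h)\le\sum_{j=0}^N\big(\overline w(x_j)-\underline w(x_j)\big)=2r\sum_{j=0}^ND_rw(x_j).
\]
Let $Z:=\{\underline w=0\}$. We integrate this inequality over the points $x\in Q$ for which $x+h\in Z$. Since $D_rw$ is nonnegative and periodic, and $2r(N+1)\le d+4r\le5d$ by~\eqref{SCALE}, we obtain
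\begin{equation}\label{CHAIN}
\int_Q\overline w(x)\,\chi_Z(x+h)\,dx\le5d\int_QD_rw\,dx
\qquad\text{whenever }|h|\le d.
\end{equation}

Now let $\rho:=\min\{1,2A^{1/n}\}$, and note that $|h|\le d$ for all $h\in\rho Q$. Since $0\le\underline w\le w\le\overline w$ a.e.,
\[
\Ln(Q\setminus Z)\le\min\Big\{\frac12,A\Big\}\le\frac{\rho^n}2.
\]
As $Z$ is periodic and $\rho\le1$, it follows that $Z$ fills at least half of the cube $x+\rho Q$, for every~$x$. Hence, averaging~\eqref{CHAIN} over $h\in\rho Q$ and using Fubini's Theorem, we find that
\[
\frac12\int_Q\overline w\,dx\le5d\int_QD_rw\,dx.
\]
This is the desired estimate, because $10d=\kappa A^{1/n}$.
\end{proof}

\section{The cell problem -- Proof of Proposition~\ref{CELL}}\label{S:CELL}

\begin{proof}[Proof of Proposition~\ref{CELL}]
{\bf Step 1: existence.} Let $v_j$ be a minimizing sequence. After adding constants we have $0\le v_j\le2H+1$, so a subsequence converges weakly-$*$ in $L^\infty(\R^n)$ to some $v\in X$. The supremum of a function on a ball is the supremum of its averages on subsets of positive measure, and so it is weakly-$*$ lower semicontinuous. Consequently,
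\[
D_r(v-\ell)\le\liminf_{j\to+\infty}D_r(v_j-\ell)\qquad\text{pointwise},
\]
and $v$ is a minimizer by Fatou's Lemma. Subtracting a median of~$v$, we may suppose that
\begin{equation}\label{MEDIAN}
\Ln(\{v>0\}\cap Q)\le\frac12\qquad\text{and}\qquad\Ln(\{v<0\}\cap Q)\le\frac12.
\end{equation}

\smallskip

{\bf Step 2: comparison with a truncation.} For $s\ge0$, we let
\[
A(s):=\Ln(\{\overline v>s\}\cap Q)\qquad\text{and}\qquad y(s):=\int_Q(\overline v-s)^+\,dx=\int_s^{+\infty}A(\sigma)\,d\sigma.
\]
We claim that
\begin{equation}\label{DG}
y(s)\le4\kappa\,A(s)^{\frac{n+1}n}.
\end{equation}
To prove this, set $w:=(v-s)^+$. Then $v-w=\min\{v,s\}\in X$ and $\overline w=(\overline v-s)^+$. By~\eqref{SPLIT}, the triangle inequality and the fact that $D_r\ell\equiv1$,
\[
D_r(v-\ell)-D_r(v-w-\ell)\ge D_rv-D_r(v-w)-2=D_rw-2.
\]
Moreover, if $\overline v(x)\le s$, then $w=0$ a.e.\ in $B_r(x)$, so both the left-hand side and $D_rw$ vanish at~$x$. Thus, by the minimality of $v$ and the inequality $0\le w\le\overline w$ a.e.,
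\[
0\ge J(v)-J(v-w)\ge\int_QD_rw\,dx-2A(s)-\eta\,y(s).
\]
Thanks to~\eqref{MEDIAN}, we can apply Lemma~\ref{FK} to~$w$. Since $A(s)\le1$ and $\kappa\eta=\frac12$, we get
\[
y(s)\le\kappa\,A(s)^{\frac1n}\big(2A(s)+\eta\,y(s)\big)\le2\kappa\,A(s)^{\frac{n+1}n}+\frac{y(s)}2,
\]
which gives~\eqref{DG}.

\smallskip

{\bf Step 3: the uniform bound.} Let $z:=\big(y/(4\kappa)\big)^{\frac1{n+1}}$, so that~\eqref{DG} reads $z^n\le A$. In particular, $z(0)\le1$. Suppose by contradiction that $z(H)>0$. Since $y$ is Lipschitz and nonincreasing, $z$ is then positive and Lipschitz in $[0,H]$. Recalling~\eqref{CONST}, a.e.\ in this interval we have
\[
Hz^nz'=y'=-A\le-z^n.
\]
Hence $z'\le-1/H$ and $z(H)\le z(0)-1\le0$, which is a contradiction.

Therefore $y(H)=0$, and so $v\le\overline v\le H$ a.e. The function $-v$ also satisfies~\eqref{MEDIAN}, and it is a minimizer for the cell problem with data $-\omega$ and~$-g$. The same argument thus gives $-v\le H$ a.e., which completes the proof.
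\end{proof}

\section{Minimality of the level sets -- Proofs of Proposition~\ref{LEVEL} and Theorem~\ref{MAIN}}\label{S:LEVEL}

We first show that $u$ is minimal with respect to compactly supported perturbations. Then we perturb it in the direction of a difference of characteristic functions.

\begin{proof}[Proof of Proposition~\ref{LEVEL}]
{\bf Step 1: from periodic to compact perturbations.} We claim that, for every $\varphi\in L^\infty(\R^n)$ with compact support,
\begin{equation}\label{COMPACT}
\int_{\R^n}\big(D_r(u+\varphi)-D_ru+g\varphi\big)\,dx\ge0.
\end{equation}
Let $\varphi_k:=\varphi(\cdot+k)$ and $\Phi:=\sum_{k\in\Z^n}\varphi_k$, which is bounded and periodic. Choose a finite set $K\subset\Z^n$ such that $\varphi_k=0$ in $Q\oplus B_r$ for all $k\notin K$. Take $\delta>0$ so small that $\delta\,\#K\le1$ and $v+\delta\Phi\in X$; this is possible because $\osc_{\R^n}v\le2H$. In $Q\oplus B_r$ we have the convex combination
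\[
u+\delta\Phi=(1-\delta\,\#K)\,u+\delta\sum_{k\in K}(u+\varphi_k).
\]
Also, $u(\cdot+k)-u$ is constant for each $k\in\Z^n$. Therefore, for $x\in Q$,
\begin{align*}
D_r(u+\delta\Phi)(x)-D_ru(x)&\le\delta\sum_{k\in K}\big(D_r(u+\varphi_k)-D_ru\big)(x)\\
&=\delta\sum_{k\in\Z^n}\big(D_r(u+\varphi)-D_ru\big)(x+k).
\end{align*}
We integrate over $Q$ and observe that $\int_Qg\Phi\,dx=\int_{\R^n}g\varphi\,dx$. This shows that $\delta$ times the integral in~\eqref{COMPACT} is at least $J(v+\delta\Phi)-J(v)\ge0$, and~\eqref{COMPACT} follows.

\smallskip

{\bf Step 2: lowering a superlevel set.} The sets $\{\underline u=t\}$ are pairwise disjoint, so all but countably many of them have measure zero. We fix $t$ with this property and let $E:=\{u>t\}$. We claim that, if $\underline u(x)\ne t$, then
\begin{equation}\label{LOWER}
D_r(u-\e\chi_E)(x)\le D_ru(x)-\e\,D_r\chi_E(x)
\end{equation}
for all sufficiently small $\e>0$, depending on~$x$.

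This is clear if $\chi_E$ is a.e.\ constant in $B_r(x)$. Otherwise, $D_r\chi_E(x)=\frac1{2r}$ and
\[
a:=\underline u(x)<t<\overline u(x)=:b.
\]
Let $\e\le\min\{t-a,\,b-t\}$. The function $u-\e\chi_E$ takes values in $[t-\e,\,b-\e]$ a.e.\ in $B_r(x)\cap E$, and in $[a,t]$ a.e.\ in $B_r(x)\setminus E$. Both intervals lie in $[a,\,b-\e]$, and this proves~\eqref{LOWER}.

\smallskip

{\bf Step 3: comparison with a competitor.} Let $\Omega$ be a ball, and let $F$ agree with $E$ outside $\Omega\ominus B_r$. We set
\[
\psi:=\chi_F-\chi_E\qquad\text{and}\qquad q_\e:=\frac{D_r(u+\e\psi)-D_ru}{\e}.
\]
If $x\notin\Omega$, then $B_r(x)$ does not meet $\Omega\ominus B_r$, and so $|q_\e|\le D_r\psi\le\frac1r\chi_\Omega$. Writing $u+\e\psi=(u-\e\chi_E)+\e\chi_F$, we deduce from~\eqref{LOWER} and the triangle inequality that
\[
\limsup_{\e\searrow0}q_\e\le D_r\chi_F-D_r\chi_E\qquad\text{a.e.}
\]
Hence, using~\eqref{COMPACT} with $\varphi:=\e\psi$, Fatou's Lemma and~\eqref{ENERGY}, we conclude that
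\begin{align*}
0\le\limsup_{\e\searrow0}\int_\Omega(q_\e+g\psi)\,dx
&\le\int_\Omega\big(D_r\chi_F-D_r\chi_E+g\psi\big)\,dx\\
&=\mathcal F_{r,g}(F,\Omega)-\mathcal F_{r,g}(E,\Omega).\qedhere
\end{align*}
\end{proof}

We can now complete the construction of the planelike minimizers.

\begin{proof}[Proof of Theorem~\ref{MAIN}]
Let $v$ be given by Proposition~\ref{CELL}. By Proposition~\ref{LEVEL}, there exists $t\in(0,1)$ such that
\[
E:=\{x\in\R^n:\ \omega\cdot x<v(x)-t\}
\]
is a Class~A minimizer for $\mathcal F_{r,g}$. Since $|v|\le H$ a.e., after passing to the points of density one we have
\[
\{\omega\cdot x<-H-t\}\subseteq E\subseteq\{\omega\cdot x\le H-t\},
\]
which implies~\eqref{STRIP} with $M=H+1$. Finally, if $k\in\Z^n$ and $\omega\cdot k=0$, then both $v$ and $\ell$ are invariant under translation by~$k$, and therefore $E+k=E$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BKLMP}
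M.~Barchiesi, S.~H.~Kang, T.~M.~Le, M.~Morini and M.~Ponsiglione,
\emph{A variational model for infinite perimeter segmentations based on Lipschitz level set functions: denoising while keeping finely oscillatory boundaries},
Multiscale Model. Simul. \textbf{8} (2010), 1715--1741.

\bibitem{CdlL}
L.~A.~Caffarelli and R.~de la Llave,
\emph{Planelike minimizers in periodic media},
Comm. Pure Appl. Math. \textbf{54} (2001), 1403--1441.

\bibitem{CDNV}
A.~Cesaroni, S.~Dipierro, M.~Novaga and E.~Valdinoci,
\emph{Minimizers for nonlocal perimeters of Minkowski type},
arXiv:1704.03195.

\bibitem{CDNV2}
A.~Cesaroni, S.~Dipierro, M.~Novaga and E.~Valdinoci,
\emph{Minimizers of the $p$-oscillation functional},
arXiv:1803.01371.

\bibitem{CGN}
A.~Chambolle, M.~Goldman and M.~Novaga,
\emph{Plane-like minimizers and differentiability of the stable norm},
arXiv:1205.1289.

\bibitem{CK}
A.~Chambolle and L.~Kreutz,
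\emph{Crystallinity of the homogenized energy density of periodic lattice systems},
arXiv:2106.08111.

\bibitem{CLL}
A.~Chambolle, S.~Lisini and L.~Lussardi,
\emph{A remark on the anisotropic outer Minkowski content},
Adv. Calc. Var. \textbf{7} (2014), 241--266.

\bibitem{CMP}
A.~Chambolle, M.~Morini and M.~Ponsiglione,
\emph{A nonlocal mean curvature flow and its semi-implicit time-discrete approximation},
SIAM J. Math. Anal. \textbf{44} (2012), 4048--4077.

\bibitem{CT}
A.~Chambolle and G.~Thouroude,
\emph{Homogenization of interfacial energies and construction of plane-like minimizers in periodic media through a cell problem},
Netw. Heterog. Media \textbf{4} (2009), 127--152.

\bibitem{CSC}
T.~Coulhon and L.~Saloff-Coste,
\emph{Isop\'erim\'etrie pour les groupes et les vari\'et\'es},
Rev. Mat. Iberoamericana \textbf{9} (1993), 293--314.

\bibitem{CV}
M.~Cozzi and E.~Valdinoci,
\emph{Planelike minimizers of nonlocal Ginzburg--Landau energies and fractional perimeters in periodic media},
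arXiv:1802.01564.

\bibitem{DNVV}
S.~Dipierro, M.~Novaga, E.~Valdinoci and R.~Villa,
\emph{Non-local planelike minimizers and $\Gamma$-convergence of periodic energies to a local anisotropic perimeter},
arXiv:2601.08677.

\bibitem{Hedlund}
G.~A.~Hedlund,
\emph{Geodesics on a two-dimensional Riemannian manifold with periodic coefficients},
Ann. of Math. (2) \textbf{33} (1932), 719--739.

\bibitem{Morse}
H.~M.~Morse,
\emph{A fundamental class of geodesics on any closed surface of genus greater than one},
Trans. Amer. Math. Soc. \textbf{26} (1924), 25--60.

\bibitem{Moser}
J.~Moser,
\emph{Minimal solutions of variational problems on a torus},
Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{3} (1986), 229--272.

\bibitem{Stampacchia}
G.~Stampacchia,
\emph{Le probl\`eme de Dirichlet pour les \'equations elliptiques du second ordre \`a coefficients discontinus},
Ann. Inst. Fourier (Grenoble) \textbf{15} (1965), 189--258.

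\end{thebibliography}

\end{document}
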